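\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\zo}{{\Z^o}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\h}{\widehat}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Order one invariants via sliding curls]{Order one invariants of planar curves\\ via sliding curls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, direct proof of Nowik's classification of the order 1 invariants of planar curves.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Planar curves are smooth immersions of the oriented circle in $\R^2$. During a generic deformation their shape changes only at tangencies and triple points, and Arnold \cite{a} defined the invariants $J^+,J^-,St$ by prescribing their jumps at these events. For explicit formulas see \cite{p},\cite{s}. Kazarian \cite{k} found all $S$-invariants, that is, order 1 invariants which do not jump at tangencies. Nowik \cite{n1} then found all order 1 invariants, by showing that one explicit invariant $\h{F}$ is universal. He treated curves on the sphere in \cite{n2}.

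The proof in \cite{n1} builds an abstract universal invariant out of seven families of singular curves, establishes an exact sequence by constructing bases in four cases, and quotes Kazarian's theorem to deal with triple points. Here we prove Nowik's theorem directly, assuming only the classical facts on regular homotopy, and we obtain Kazarian's theorem along the way. The idea is to replace the triple point move by the sliding of a small curl through a double point. An order 1 invariant is determined, up to order 0 invariants, by its jumps at tangencies and under slides, and matching these jumps amounts to solving first order recurrences. We never have to coorient a triple point, to compute the jump of $\h{F}$ at one, or to consider a quadruple point.

Several ingredients are borrowed. The index of a loop, and the invariants $f_\psi$ and function $g$ of Section \ref{prf}, come from \cite{k}. (We rely on \cite{n1} for the contents of \cite{k}, and claim no priority for any step that may occur there.) For tangencies and triple points, Lemma \ref{type} reformulates facts from \cite{n1}. The first step of Proposition \ref{rigid} is a standard relation, used for a similar purpose in \cite{n2}. Slides are familiar from the Whitney trick. Tchernov \cite{t} used them to test whether prescribed jumps define an invariant, and met a symmetry condition resembling that of Lemma \ref{sym}. Lemma \ref{whit} is a version of Whitney's formula \cite{w}, also found in \cite{n1}; we prove it with Hopf's secant map \cite{h}.

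Section \ref{state} recalls the invariant $\h{F}$. In Section \ref{types} we attach a type to each multiple point and show that jumps depend only on types. Section \ref{prf} proves that $\h{F}$ is universal (Theorem \ref{main}), using a difference equation which is solved in Section \ref{diff}.

\section{Definitions and statement of results}\label{state}

A transverse double point of a curve will be called a \emph{crossing}. A curve with no other multiple points is \emph{stable}, and $\C_0$ is the space of stable curves. A \emph{tangency} is a first order contact of exactly two strands, and a \emph{triple point} is a meeting of exactly three pairwise transverse strands. These are the \emph{generic singularities}, and each has two resolutions.

Let $W$ be a vector space over $\Q$. An \emph{invariant} is a locally constant function $f:\C_0\to W$. It has \emph{order 1} if
$$f(c_{++})-f(c_{+-})-f(c_{-+})+f(c_{--})=0$$
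whenever $c_{\pm\pm}$ are the four resolutions of a curve which is stable except for two generic singularities. This condition does not depend on which resolutions are called positive.

\begin{dfn}\label{uni}
An order 1 invariant $\h{f}:\C_0\to\h{W}$ is \emph{universal} if every order 1 invariant, with values in any $W$, equals $\Phi\circ\h{f}$ for exactly one linear map $\Phi:\h{W}\to W$.
\end{dfn}

\begin{dfn}\label{loop}
A \emph{loop} at $p$ is an immersion $e:[0,1]\to\R^2$ with $e^{-1}(p)=\{0,1\}$. Let $\omega(e)$ and $\phi(e)$ be the total angles through which $e'(t)$ and $e(t)-p$ turn for $0<t<1$. The \emph{index} of $e$ is
$$k(e)=(\phi(e)-\omega(e))/\pi .$$
If the interior multiple points of $e$ are crossings, let $a(e)$ be the sum of the signs of $\det(e'(s),e'(t))$ over all $0<s<t<1$ with $e(s)=e(t)$.
\end{dfn}

The vector $(e(t)-p)/(t(1-t))$ extends to $[0,1]$ without zeros, with end values $e'(0)$ and $-e'(1)$. Hence the index lies in the set $\zo$ of odd integers, and \emph{it is constant under any deformation through loops}, even if $p$ and the end directions move.

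Suppose a curve passes through $p$ exactly $n\geq1$ times. Choose a first strand at $p$, and number the others cyclically along $S^1$. The curve splits into loops $e_1,\dots,e_n$, where $e_i$ leaves $p$ along the $i$th strand. We write $u_i$ for the direction of that strand, and $k_i=k(e_i)$, $\omega_i=\omega(e_i)$. Then $\sum\omega_i=2\pi m$, where $m$ is the Whitney winding number of the curve.

Let $\X$ be the $\Q$-vector space with basis $X^{a,b}_{k,l}$, where $a,b\in\Z$ and $k,l\in\zo$. For a stable curve $c$ with Whitney number $m$, number the strands at each crossing $v$ so that $\det(u_1,u_2)>0$, and put
$$F(c)=\sum_v X^{a(e_1),a(e_2)}_{k(e_1),k(e_2)},\qquad \h{F}(c)=F(c)+X^{m,0}_{1,-1}.$$
These are the invariants of \cite{n1}: if the strands are straightened in a small disc around $v$ and the disc is removed, then $e_1,e_2$ become the exterior arcs of that paper, and $a(e_i),k(e_i)$ are their top and bottom indices. The result to be proved is that $\h{F}:\C_0\to\X$ is a universal order 1 invariant.

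\section{Types and jumps}\label{types}

We use the following classical facts.
\begin{itemize}
\item Curves with equal Whitney numbers are regularly homotopic \cite{w}.
\item A generic regular homotopy meets only generic singularities, finitely often and one at a time \cite{a}.
\item Two immersed arcs in a surface which agree near their ends are regularly homotopic relative to their ends, provided their lifts to the unit tangent bundle are homotopic with fixed endpoints \cite{sm}. In $\R^2-\{p\}$ this condition says that the total turning of the tangent, and that of the radius vector from $p$, are the same for both arcs.
\end{itemize}

We begin by expressing $a(e)$ in terms of angles.

\begin{lemma}\label{whit}
Let $e$ be one of the two loops at a crossing of a stable curve, and let $r$ be the integer nearest to $\omega(e)/2\pi$. Then $a(e)=k(e)+r$.
\end{lemma}

\begin{proof}
Consider the vector field $(e(t)-e(s))/(t-s)$ on the triangle $0\leq s\leq t\leq1$, with a small corner at $(0,1)$ cut off. Its zeros are the crossings of $e$, and their local degrees add up to $-a(e)$. Traverse the boundary counterclockwise, and let the corner shrink. The field turns by $\omega(e)$ along the diagonal, and by $-\phi(e)$ along each of the other two sides. Along the cut it turns from $-e'(0)$ to $-e'(1)$ the short way, that is, by $\omega(e)-2\pi r$. The total is $-2\pi(k(e)+r)$.
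\end{proof}

\begin{dfn}\label{dtype}
Let a first strand be chosen at a multiple point of a curve with Whitney number $m$.
\begin{enumerate}
\item The \emph{type} of a crossing or tangency is $(k,l,j)=(k_1,k_2,\lfloor\omega_1/\pi\rfloor)$.
\item The lines $\omega_i\in\pi\Z$ cut the plane $\omega_1+\omega_2+\omega_3=2\pi m$ into triangles. The \emph{type} of a triple point consists of its indices $(k_1,k_2,k_3)$ and the triangle containing $(\omega_1,\omega_2,\omega_3)$.
\end{enumerate}
\end{dfn}

At a crossing, $(-1)^j$ is the sign of $\det(u_1,u_2)$, and the other choice of first strand gives the type $(l,k,2m-1-j)$. At a tangency $\omega_1=j\pi$, and the other choice gives $(l,k,2m-j)$.

All types occur. More generally, take any $k_i\in\zo$, any $\omega_i$ with sum $2\pi m$, and any short strands meeting only at $p$ such that $u_{i+1}$ is $u_i$ rotated by $\omega_i$. Join the strands by generic arcs avoiding $p$. By adding turns around $p$ and small kinks, we can change $\phi(e_i)$ and $\omega(e_i)$ by arbitrary multiples of $2\pi$. This gives a curve, stable away from $p$, with the prescribed $k_i$ and $\omega_i$.

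By a \emph{curl} we mean a small clockwise kink, modelled on the arc $t\mapsto(t^3-t,t^2)$. Inserting a curl at a simple point $q$ of a curve lowers the Whitney number by 1, and has the following effects.
\begin{itemize}
\item[(C1)] A loop through $q$, based elsewhere, keeps its $\phi$ and loses $2\pi$ from its $\omega$. So its index grows by 2. The parity of $j$ at an old crossing is unchanged.
\item[(C2)] The new crossing has type $(1,\kappa,-2)$, where $\kappa$ is the index of the original curve viewed as a loop at $q$. Indeed the small loop has $\phi=-\pi/2$ and $\omega=-3\pi/2$, and the large loop deforms into the original curve by straightening its corner.
\end{itemize}

Given a crossing of a stable curve, insert a curl on the first strand, either just before or just after the crossing. Passing from the former curve to the latter is the \emph{slide} at this crossing. The \emph{jump} of an invariant under a move is its final value minus its initial value. At a tangency, the move is the one creating two crossings. At a triple point we choose no direction, so the jump is defined up to sign.

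\begin{lemma}\label{type}
Let $f$ have order 1, and fix the Whitney number. The jump of $f$ at a tangency, at a triple point (up to sign), or under the slide at a crossing, depends only on the type of that point.
\end{lemma}

\begin{proof}
Take two curves with points of the same kind and type. For tangencies, assume for now that the second strand lies on the same side of the first in both. The type determines the signs of the $\det(u_i,u_{i+1})$ or, at a tangency, whether $u_2=u_1$ or $u_2=-u_1$. So after an ambient isotopy and a reparametrization, the curves coincide near the given point $p$, with the same numbering of strands. Corresponding angles $\omega_i$ are now congruent modulo $2\pi$, hence equal since the types agree. The indices are equal too, and therefore so are the angles $\phi(e_i)$.

Thus the curves are joined by a regular homotopy which fixes the strands near $p$, and whose moving arcs avoid $p$, and hence a small disc $D$ around $p$. The move in question is a regular homotopy taking place in $D$. Make both homotopies generic. By the order 1 condition, passing a singularity outside $D$ does not alter the jump at any singularity inside $D$. So the move has the same jump on both curves.

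It remains to compare the two sides of a tangency of type $(k,l,j)$. Take a curve with strands $y=0$ and $y=x^3$, with indices $k,l$ and with $\omega_1=j\pi$, and perturb the second strand to $y=x^3+sx+t$. Near the origin of the $(s,t)$ plane, the discriminant $4s^3+27t^2=0$ separates a region with one crossing from a region with three. Its two branches consist of tangencies of type $(k,l,j)$, one branch for each side. Both jumps are the difference between the values of $f$ on these two regions.
\end{proof}

\section{Proof of main result}\label{prf}

Fix $m\in\Z$. Until Theorem \ref{main}, invariants are defined on the stable curves with Whitney number $m$. So slides are performed at crossings of curves which have Whitney number $m+1$ before the curl is inserted.

\begin{dfn}\label{weight}
A \emph{weight} is a function $w:\zo\times\zo\times\Z\to W$ satisfying $w(k,l,j)=w(l,k,2m-1-j)$. The invariant $f_w$ assigns to a curve the sum of the weights of the types of its crossings.
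\end{dfn}

A crossing keeps its type during a move made away from it. It follows that $f_w$ has order 1: in the alternating sum over four resolutions, the crossings near the first singularity cancel on switching the second, and all other crossings cancel on switching the first. The two crossings born at a tangency of type $(k,l,j)$ have indices $k,l$, and their angles $\omega_1$ lie close to $j\pi$, on opposite sides of it. So the jump of $f_w$ there is
\begin{equation}\label{jw}
w(k,l,j-1)+w(k,l,j).
\end{equation}
Recall that an \emph{$S$-invariant} is an order 1 invariant whose jumps at all tangencies vanish.

\begin{lemma}\label{tang}
For every order 1 invariant $f$ there is a weight $w$ such that $f-f_w$ is an $S$-invariant. The weights for which $f_w$ itself is an $S$-invariant are those of the form $(-1)^j\psi(k,l)$ with $\psi(k,l)=-\psi(l,k)$.
\end{lemma}

\begin{proof}
By Lemma \ref{type}, the jumps of $f$ at tangencies form a function $J(k,l,j)=J(l,k,2m-j)$. Solve $w(k,l,j-1)+w(k,l,j)=J(k,l,j)$ by recursion on $j$ in both directions. Then $w(l,k,2m-1-j)$ is another solution, and the average of the two is the required weight. The second statement is immediate from (\ref{jw}).
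\end{proof}

For antisymmetric $\psi$ we write $f_\psi$ for the invariant with weight $(-1)^j\psi(k,l)$. We turn to slides.

\begin{lemma}\label{sym}
For every $S$-invariant $f$ there is a symmetric function $T_f:\zo\times\zo\to W$ such that the jump of $f$ under the slide at a crossing of type $(k,l,j)$ is $(-1)^jT_f(k,l)$.
\end{lemma}

\begin{proof}
Slide a curl through both crossings born at a tangency of type $(k,l,j)$. The same result is reached by removing the two crossings, moving the curl, and creating them again, and this does not change $f$. So the slides of types $(k,l,j-1)$ and $(k,l,j)$ have opposite jumps, and the jump has the form $(-1)^jT(k,l)$.

Now take a crossing of type $(k,l,0)$ on a curve with Whitney number $m+2$, and insert a curl just before it on each strand. One slide carries a curl from $e_2$ to $e_1$, and the other carries a curl from $e_1$ to $e_2$. Performing them in the two possible orders, we get from (C1)
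$$T(k+2,l)-T(l,k+2)=-T(l+2,k)+T(k,l+2).$$
This says that $T(k,l)-T(l,k)$ depends only on $k+l$. Since it is antisymmetric, it vanishes.
\end{proof}

\begin{prop}\label{rigid}
An $S$-invariant $f$ is constant iff $T_f=0$.
\end{prop}

\begin{proof}
If $f$ is constant then clearly $T_f=0$. Suppose $T_f=0$, and call a type of triple point \emph{null} if the jump of $f$ there is 0. We must show that every type is null.

\emph{Step 1: Being null depends only on the indices.} Fix $k_1,k_2,k_3$ and two adjacent triangles of Definition \ref{dtype}, and let $(\omega_1,\omega_2,\omega_3)$ be the midpoint of their common edge. Realize these data by a curve whose strands, suitably numbered and oriented, are $y=0$, $y=x^2$, $x=0$. Perturb the strands to $y=0$, $y=x^2-s$, $x=t$. A small circle around the origin of the $(s,t)$ plane meets two tangencies, at $s=0$, and two triple points, at $s=t^2$. The triple points have the given indices, and one belongs to each triangle, since the parabola has slopes of opposite signs at them. The total change of $f$ around the circle is 0, so if one of them is null then so is the other.

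\emph{Step 2: $(k_1+2,k_2,k_3)$ is null iff $(k_1,k_2+2,k_3)$ is null.} Take a triple point with indices $(k_1,k_2,k_3)$ on a curve with Whitney number $m+1$. Inserting a curl on the second strand, before or after the triple point, produces the two given triples of indices. For each resolution of the triple point, the two positions of the curl differ by two slides, and so give the same value of $f$. Hence the two jumps agree.

\emph{Step 3: $(1,k,l)$ is null for all $k,l$.} The slide at a crossing with indices $k,l$ can be performed by moving a vertical line across the model curl $(t^3-t,t^2)$. The line passes a tangency, a triple point, and another tangency. Since $f$ does not jump under the slide or at the tangencies, this triple point is null. One of its loops is the small loop of the curl, and the other two deform into the loops at the original crossing. So its indices are $(1,k,l)$.

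Repeated use of Step 2 reduces any triple of odd integers to one with $k_1=1$, which completes the proof.
\end{proof}

\begin{lemma}\label{slide}
For antisymmetric $\psi$ we have $T_{f_\psi}=L\psi$, where
$$L\psi(k,l)=\psi(k+2,l)-\psi(k,l+2)+\psi(1,k+l-1)-\psi(1,k+l+1).$$
\end{lemma}

\begin{proof}
Consider the slide at a crossing $v$ of type $(k,l,0)$. Only $v$ and the crossing of the curl can change type. By (C1), the contribution of $v$ changes from $\psi(k,l+2)$ to $\psi(k+2,l)$.

Let $q$ be a point of the first strand close to $v$. The loop at $q$ follows $e_1$, passes $q$ along the second strand, and then follows $e_2$. In the limit $q\to v$, this passage turns the radius vector by $\pi$ if $q$ lies to the left of the second strand, and by $-\pi$ if it lies to the right. Since $\det(u_1,u_2)>0$, the left side is the one before $v$. So the index at $q$ is $k+l+1$ before $v$, and $k+l-1$ after $v$. By (C2), the contribution of the curl changes from $\psi(1,k+l+1)$ to $\psi(1,k+l-1)$.
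\end{proof}

Define an antisymmetric function $g:\zo\times\zo\to\Q$ by
$$g(k,l)=\begin{cases} k-l & \text{if } k+l=0,\\ (l-k)/2 & \text{if } k+l=\pm2,\\ 0&\text{otherwise.}\end{cases}$$
The following algebraic fact will be proved in Section \ref{diff}.

\begin{prop}\label{alg}
For every symmetric $T:\zo\times\zo\to W$ the equation $L\psi=T$ has an antisymmetric solution. The antisymmetric solutions of $L\psi=0$ are the functions $gz$, $z\in W$.
\end{prop}

In particular $f_g$ is constant, by Lemma \ref{slide} and Proposition \ref{rigid}. We find its value from one curve.

\begin{lemma}\label{const}
The constant $f_g$ is $2$ if $m=0$, and $0$ otherwise.
\end{lemma}

\begin{proof}
A circle, viewed as a loop, has index $1$ if clockwise and $-1$ if counterclockwise. For $m=0$ take a counterclockwise circle with one curl. By (C2), $f_g=g(1,-1)=2$. For $m<0$ take a clockwise circle with $d=-1-m$ curls. By (C1) and (C2), each crossing, if there are any, contributes $g(1,2d-1)=0$. For $m>0$ take the mirror images of these curves. Reflection negates all indices, so the contributions again vanish.
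\end{proof}

\begin{thm}[Nowik]\label{main}
The invariant $\h{F}:\C_0\to\X$ is a universal order 1 invariant.
\end{thm}

\begin{proof}
Write $\X=\bigoplus_m\X^m$, where $\X^m$ is spanned by the $X^{a,b}_{k,l}$ with $a+b-k-l=m$. On a curve with Whitney number $m$, a crossing with $\det(u_1,u_2)>0$ has a type of the form $(k,l,2r)$, and by Lemma \ref{whit} it contributes $X^{k+r,\,l+m-r}_{k,l}$ to $F$. So $\h{F}$ maps such curves into $\X^m$, and we may treat each $m$ separately. The formula
$$w(k,l,2r)=\Phi\big(X^{k+r,\,l+m-r}_{k,l}\big)$$
identifies linear maps $\Phi:\X^m\to W$ with weights $w$, and gives
\begin{equation}\label{comp}
\Phi\circ\h{F}=f_w+w(1,-1,2m-2).
\end{equation}
Taking $\Phi$ to be the identity shows that $\h{F}$ has order 1. It remains to show that (\ref{comp}), as a linear map from weights to order 1 invariants, is bijective.

It is onto modulo constants. Indeed, given $f$, Lemma \ref{tang} provides $w$ such that $f-f_w$ is an $S$-invariant. Lemma \ref{sym} and Proposition \ref{alg} provide an antisymmetric $\psi$ with $L\psi=T_{f-f_w}$. Then $f-f_w-f_\psi$ is constant, by Lemma \ref{slide} and Proposition \ref{rigid}.

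By the same results, the weights which are mapped to constants are exactly $(-1)^jg(k,l)z$, $z\in W$. By Lemma \ref{const} and $g(1,-1)=2$, such a weight is mapped to $4z$ if $m=0$, and to $2z$ otherwise. So every constant, including $0$, has exactly one preimage. The map is therefore both onto and injective.
\end{proof}

The argument also shows that, for each $m$, every $S$-invariant is the sum of a constant and some $f_\psi$, with $\psi$ unique up to adding $gz$. This is Kazarian's theorem, in the form dual to the one quoted in \cite{n1}.

\section{The difference equation}\label{diff}

\begin{proof}[Proof of Proposition \ref{alg}]
Let $\Delta\psi(k,l)=\psi(k+2,l)-\psi(k,l+2)$ be the difference operator along the lines $k+l=\text{const}$. Summing along each line gives a solution of $\Delta\psi_0=T$. Since $T$ is symmetric, $-\psi_0(l,k)$ is also a solution, so by averaging we may take $\psi_0$ antisymmetric.

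The function $L\psi-\Delta\psi$ depends only on $k+l$. So if $\psi$ is an antisymmetric solution of $L\psi=T$, then $\Delta(\psi-\psi_0)$ depends only on $k+l$. On each line, $\psi-\psi_0$ is then an odd affine function of $k-l$, that is,
$$\psi(k,l)=\psi_0(k,l)+(k-l)\,h(k+l)$$
for some $h:2\Z\to W$. Substitution shows that a function of this form satisfies $L\psi=T$ iff, for all even $n$,
$$(n+4)\,h(n+2)-(n-2)\,h(n)=\psi_0(1,n+1)-\psi_0(1,n-1).$$
The equations with $n\geq0$ determine $h(n+2)$ from $h(n)$, and those with $n\leq-2$ determine $h(n)$ from $h(n+2)$. So there is exactly one solution for each value $h(0)=z$. For $T=0$ take $\psi_0=0$. Then $h(\pm2)=-z/2$ and $h(n)=0$ for $|n|\geq4$, that is, $\psi=gz$.
\end{proof}

\end{document}
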